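\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\UC}{\mathfrak{U}}
\newcommand{\LC}{\mathfrak{L}}
\newcommand{\UP}{\overline{H}}
\newcommand{\LP}{\underline{H}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Perron's method for scalar conservation laws}
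\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Dirichlet problem for a scalar conservation law in an
arbitrary bounded open subset of space-time. Lipschitz boundary
functions are resolutive, with no hypothesis on the boundary, and in
regular cylinders the solution is the usual entropy solution.
Resolutivity can fail for H\"older data of any exponent below one.
\end{abstract}

\maketitle

\section{Introduction}

The scalar conservation law
\begin{equation}\label{eq:cl}
  \frac{\partial u}{\partial t}+\Div f(u)=0
\end{equation}
is the basic model of nonlinear transport with shocks. Its Cauchy
problem was settled by Kruzhkov \cite{Kruzhkov}, and accounts of the
theory are given in \cite{Dafermos} and \cite{MNRR}. The Dirichlet
problem, on the other hand, is understood only when the boundary is
reasonably regular. Our purpose is to remove this restriction. The
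flux $f:\R\to\R^N$ is merely assumed to be locally Lipschitz, and the
solutions may change sign.

In a cylinder the problem reads
\[
  \begin{cases}
    \dfrac{\partial u}{\partial t}+\Div f(u)=0&\text{in }\Omega\times(0,T),\\
    u=g&\text{on }\partial\Omega\times(0,T),\\
    u(x,0)=u_0(x).
  \end{cases}
\]
The lateral condition cannot be taken literally, because
characteristics may leave the domain. Its correct interpretation was
found by Bardos, le Roux and N\'ed\'elec \cite{BLN}, who used
vanishing viscosity in smooth domains. Otto \cite{Otto} extended the
theory to bounded data. Polygonal and Lipschitz boundaries were
treated in \cite{Vovelle}, \cite{Carrillo}, \cite{ChenFrid} and
\cite{ACW}, and other formulations are discussed in \cite{AS},
\cite{LS} and \cite{Rossi}. These works rely on a normal vector, a
finite surface measure, or a local description of the boundary as a
graph. None of this is available for a snowflake or for the complement
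of a general Cantor set. To our knowledge, it has not been known
whether the data determine a solution in an arbitrary open set, even
when $g=0$.

For the Laplace equation this question was answered by Perron
\cite{Perron} and Wiener \cite{Wiener24,Wiener25}. The infimum
$\UP_g$ of the supersolutions lying above the data equals the supremum
$\LP_g$ of the subsolutions lying below them. One says that $g$ is
\emph{resolutive}. The common function is also the limit of the
solutions in regular subdomains. Nonlinear parabolic theorems of this
kind are due to Kinnunen, Lindqvist and Lukkari \cite{KLL} for the
porous medium equation in cylinders, and to Avelin and Parviainen
\cite{AP} for the $p$-parabolic equation.

Our main result, Theorem~\ref{thm:main}, shows that for \eqref{eq:cl}
Lipschitz functions, and more generally bounded $W^{1,1}$ functions,
are resolutive in every bounded open subset of space-time. The set
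need not be a cylinder, and its boundary may have positive volume. The
Perron solution is an entropy solution, and it is the limit of the
solutions along every exhaustion of the domain. It satisfies the $L^1$
contraction principle, it does not depend on the Lipschitz extension
chosen for the boundary values, and in regular cylinders it is Otto's
solution. Every continuous function is resolutive if the boundary has
finite $N$-dimensional measure. For a general boundary and a
continuous $g$, the function $g+c$ is resolutive for all but countably
many constants $c$.

Our second result shows that Wiener's theorem does not carry over in
full, and that the Lipschitz condition is sharp in the H\"older scale.
For each $\alpha<1$ we construct a convex flux, a domain and a
$C^\alpha$ function that is not resolutive. For $\alpha<1/2$ this can
be done with Burgers' equation. We also show that vanishing viscosity
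cannot replace Perron's method: in an irregular planar set the viscous
solutions may fail to converge, even for transport with constant
velocity.

The proofs of resolutivity for diffusion equations rest on energy
estimates and interior regularity, and neither is at our disposal. We
replace the boundary condition by two penalty terms, one removing mass
where $u>g$ and one adding mass where $u<g$. Penalization was used in
\cite{KLL} to obtain members of Perron's upper class. For conservation
laws it appears in obstacle problems \cite{Levi} and as a boundary
source in \cite{Xu}. The new point is Lemma~\ref{lem:key}. When both
penalties are strengthened, the solution does not vary monotonically,
but the total mass exchanged does, and its increment bounds the change
of the solution in $L^1$. This gives strong convergence without any
compactness.

\section{Entropy solutions and entropy supersolutions}

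We begin with the notation and with the two facts from Kruzhkov's
theory that will be used.

Let $S=\R^N\times[0,T]$. Subsets of $S$ are called open if they are
relatively open. For a bounded open set $D\subset S$ we write
\[
  D_t=\{x:(x,t)\in D\}\quad\text{and}\quad\Gamma=\overline D\setminus D.
\]
The compact set $\Gamma$ is the \emph{lateral boundary} of $D$. For
$D=\Omega\times[0,T]$ it is $\partial\Omega\times[0,T]$. An arbitrary
bounded open subset of $\R^{N+1}$ is included by placing it in the
interior of $S$. Then $D_0$ is empty and $\Gamma$ is the whole
boundary.

A \emph{test function} in an open set $D\subset S$ is a nonnegative
Lipschitz function that has compact support in $D$ and vanishes for
$t=T$. It need not vanish for $t=0$. The symbol $\nabla$ refers to the
space variables, and
\[
  q(a,b)=f(\max\{a,b\})-f(b).
\]
If $L$ is the Lipschitz constant of $f$ on an interval containing $a$
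and $b$, then $|q(a,b)|\le L(a-b)_+$.

\begin{definition}
  Let $D\subset S$ be open, $h\in L^1_{loc}(D)$ and $u_0\in
  L^\infty(D_0)$. A function $u\in L^\infty(D)$ is an \emph{entropy
  subsolution} with source $h$ and initial value $u_0$, if
  \begin{multline*}
    \iint_D\big((u-k)_+\varphi_t+q(u,k)\cdot\nabla\varphi
    +\one_{\{u>k\}}h\varphi\big)\dif x\dif t\\
    +\int_{D_0}(u_0-k)_+\varphi(x,0)\dif x\ge0
  \end{multline*}
  for all $k\in\R$ and all test functions $\varphi$. It is an
  \emph{entropy supersolution}, if
  \begin{multline*}
    \iint_D\big((k-u)_+\varphi_t+q(k,u)\cdot\nabla\varphi
    -\one_{\{u<k\}}h\varphi\big)\dif x\dif t\\
    +\int_{D_0}(k-u_0)_+\varphi(x,0)\dif x\ge0
  \end{multline*}
  for the same $k$ and $\varphi$. An \emph{entropy solution} has both
  properties. When no source is mentioned, $h=0$.
\end{definition}

A solution with a nonnegative source is a supersolution with zero
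source. The classes with zero source are closed under bounded
convergence in $L^1$. By the chain rule, a bounded function $g\in
W^{1,1}(\R^N\times(0,T))$ is an entropy solution in $S$ with the
source
\begin{equation}\label{eq:Psi}
  \Psi=\frac{\partial g}{\partial t}+\Div f(g)\in L^1(S),
\end{equation}
its initial value being the trace $g(\cdot,0)$.

The first fact is Kato's inequality. It is obtained by doubling the
variables as in \cite[Theorem~1]{Kruzhkov}. That argument is local,
and for the positive part it uses only the subsolution inequalities
for one function and the supersolution inequalities for the other; see
also \cite{Panov} and \cite{LS}.

\begin{lemma}\label{lem:kato}
  Let $u$ be an entropy subsolution in $D$ with data $h_1,u_0$, and
  let $v$ be an entropy supersolution with data $h_2,v_0$. Then
  \begin{multline*}
    \iint_D\big((u-v)_+\varphi_t+q(u,v)\cdot\nabla\varphi
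    +h\varphi\big)\dif x\dif t\\
    +\int_{D_0}(u_0-v_0)_+\varphi(x,0)\dif x\ge0
  \end{multline*}
  for all test functions $\varphi$, where
  \[
    h=\one_{\{u>v\}}(h_1-h_2)+\one_{\{u=v\}}(h_1-h_2)_+.
  \]
\end{lemma}

If $D=S$ and the functions and their data are integrable, a cutoff at
infinity shows that $\varphi$ may be a function of $t$ alone.

The second fact is the solvability of the Cauchy problem, see
\cite{Kruzhkov} and \cite[Chapter~6]{Dafermos}. The version below
follows from the case of a smooth flux and source by approximation.

\begin{proposition}\label{prop:cauchy}
  If $u_0$ and $h$ are bounded and integrable, there is a unique
  entropy solution $u\in L^\infty(S)\cap C([0,T];L^1(\R^N))$ with these
  data. It satisfies
  \begin{equation}\label{eq:mass}
    \int_{\R^N}u(x,t)\dif x=\int_{\R^N}u_0\dif x
    +\int_0^t\int_{\R^N}h\dif x\dif s.
  \end{equation}
  For two sources and the same initial value,
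  \[
    \norm{u_1(\cdot,t)-u_2(\cdot,t)}_{L^1}\le
    \int_0^t\norm{h_1(\cdot,s)-h_2(\cdot,s)}_{L^1}\dif s.
  \]
\end{proposition}

The following comparison principle needs no information about the
boundary.

\begin{theorem}[Comparison Principle]\label{thm:comparison}
  Let $u$ be an entropy subsolution and $v$ an entropy supersolution
  in $D$, with $u_0\le v_0$. If $u\le v$ almost everywhere outside a
  compact subset of $D$, then $u\le v$ almost everywhere in $D$.
\end{theorem}

\begin{proof}
  Let $\chi\ge0$ be a Lipschitz function with compact support in $D$
  that equals one near the compact set in question. The functions
  $(u-v)_+$ and $q(u,v)$ vanish outside that set. Thus
  Lemma~\ref{lem:kato} with $\varphi=(T-t)\chi$ gives
  $\iint_D(u-v)_+\dif x\dif t\le0$.
\end{proof}

\section{Perron solutions}

From now on $D\subset S$ is a bounded open set and $u_0\in
L^\infty(D_0)$. Inequalities between functions are understood almost
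everywhere. Since entropy solutions have no pointwise values, the
boundary function is given in $D$ and is imposed near $\Gamma$. We
return to the role of its values on $\Gamma$ in
Section~\ref{sec:boundary}.

\begin{definition}
  Let $g\in L^\infty(D)$. An entropy supersolution $v$ in $D$ with
  initial value $u_0$ belongs to the \emph{upper class} $\UC_g$, if
  $v\ge g$ outside some compact subset of $D$. An entropy subsolution
  $w$ with initial value $u_0$ belongs to the \emph{lower class}
  $\LC_g$, if $w\le g$ outside some compact subset of $D$. The
  \emph{upper} and \emph{lower Perron solutions} are
  \[
    \UP_g=\essinf_{v\in\UC_g}v\quad\text{and}\quad
    \LP_g=\esssup_{w\in\LC_g}w.
  \]
  We say that $g$ is \emph{resolutive} if they agree, and then we
  write $H_g$ for both.
\end{definition}

The essential infimum of a family is its greatest lower bound in the
almost everywhere order. It is the pointwise infimum of a suitable
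countable subfamily.

If $|u_0|\le M$ and $|g|\le M$, the constants $M$ and $-M$ belong to
$\UC_g$ and $\LC_g$, respectively. Theorem~\ref{thm:comparison} then
gives
\begin{equation}\label{eq:order}
  -M\le\LP_g\le\UP_g\le M.
\end{equation}
Both Perron solutions are nondecreasing in $g$, and they are not
affected by changes of $g$ in a compact subset of $D$. Resolutivity is
a uniqueness statement: it says that exactly one function lies above
all of $\LC_g$ and below all of $\UC_g$.

An \emph{exhaustion} of $D$ is a sequence of open sets $D^j\subset D$
such that each compact subset of $D$ lies in $D^j$ for all large $j$.
We write $\UP{}^j_g$ and $\LP{}^j_g$ for the Perron solutions in
$D^j$.

\begin{lemma}\label{lem:exhaustion}
  For every exhaustion of $D$,
  \[
    \LP_g\le\liminf_{j\to\infty}\LP{}^j_g\le
    \limsup_{j\to\infty}\UP{}^j_g\le\UP_g.
  \]
\end{lemma}

\begin{proof}
  Let $v\in\UC_g$, so that $v\ge g$ outside a compact set $K\subset
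  D$. As soon as $K\subset D^j$, the restriction of $v$ belongs to the
  upper class of $D^j$, and $\UP{}^j_g\le v$. Letting $v$ run through
  a countable family with infimum $\UP_g$, we obtain the last
  inequality. The first is symmetric, and the middle one follows from
  \eqref{eq:order}.
\end{proof}

\section{Resolutivity}

We call $g$ \emph{admissible} if it is the restriction to $D$ of a
bounded function in $W^{1,1}(\R^N\times(0,T))$. Every Lipschitz
function on $\Gamma$ has a Lipschitz extension, and every such
extension is admissible. We can now state the main theorem.

\begin{theorem}[Resolutivity]\label{thm:main}
  Let $D\subset S$ be any bounded open set, let $u_0\in
  L^\infty(D_0)$, and let $g$ be admissible. Then
  \[
    \UP_g=\LP_g,
  \]
  and $H_g$ is an entropy solution of \eqref{eq:cl} in $D$ with
  initial value $u_0$. The Perron solutions along any exhaustion of
  $D$ converge to $H_g$ almost everywhere.
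\end{theorem}

The proof takes place in the whole strip $S$. We fix a bounded
$W^{1,1}$ extension of $g$, extend $u_0$ by zero, and choose $M$ with
$|g|\le M$ and $|u_0|\le M$. The norm of $L^1(S)$ is denoted by
$\norm{\cdot}$. For bounded measurable functions $V,W\ge0$ on $S$, we
consider the penalized problem
\begin{equation}\label{eq:penalized}
  \begin{cases}
    \dfrac{\partial u}{\partial t}+\Div f(u)=W(g-u)_+-V(u-g)_+
    \quad\text{in }S,\\
    u(x,0)=u_0(x).
  \end{cases}
\end{equation}

\begin{proposition}\label{prop:penalized}
  Problem \eqref{eq:penalized} has a unique integrable entropy
  solution $u=u[V,W]$. It satisfies $|u|\le M$, and it is
  nonincreasing in $V$ and nondecreasing in $W$. The quantity
  \[
    A[V,W]=\iint_S(T-t)\big(V(u-g)_++W(g-u)_+\big)\dif x\dif t
  \]
  is bounded by a constant independent of $V$ and $W$.
\end{proposition}

\begin{proof}
  Let $\beta(x,t,u)$ be the right-hand side of \eqref{eq:penalized},
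  with $u$ truncated at the levels $\pm M$. It is bounded, Lipschitz
  and nonincreasing in $u$, and $\beta(\cdot,\cdot,0)$ is integrable.
  Proposition~\ref{prop:cauchy} and the contraction principle in
  $C([0,T];L^1(\R^N))$, with an exponential weight in time, give a
  unique solution with the source $\beta$. Since $\beta\le0$ for $u\ge
  M$ and $\beta\ge0$ for $u\le-M$, the entropy inequalities with
  $k=\pm M$ give $|u|\le M$. The same holds for any solution of
  \eqref{eq:penalized}, so the truncation has no effect.

  Suppose that $V'\ge V$ and $W'\le W$, and let $u'$ and $\beta'$
  correspond to $V'$ and $W'$. On the set $\{u'\ge u\}$ we have
  $\beta'(u')\le\beta(u')\le\beta(u)$. Lemma~\ref{lem:kato} with
  $\varphi=T-t$ shows that $u'\le u$.

  Finally, we apply Lemma~\ref{lem:kato} with the same $\varphi$ to
  the pairs $(u,g)$ and $(g,u)$, recalling \eqref{eq:Psi}. The sum of
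  the two inequalities yields
  \[
    A[V,W]\le T\int_{\R^N}|u_0-g(x,0)|\dif x+2T\norm{\Psi}.\qedhere
  \]
\end{proof}

The two penalties move the solution in opposite directions, but they
move $A$ in the same direction. This is the estimate on which the
proof rests.

\begin{lemma}\label{lem:key}
  If $V\le V'$ and $W\le W'$, then
  \begin{equation}\label{eq:key}
    \norm{u[V',W']-u[V,W]}\le A[V',W']-A[V,W].
  \end{equation}
\end{lemma}

\begin{proof}
  Write $u=u[V,W]$ and $A[V,W]=X+Y$, where
  \begin{align*}
    X&=\iint_S(T-t)V(u-g)_+\dif x\dif t,\\
    Y&=\iint_S(T-t)W(g-u)_+\dif x\dif t.
  \end{align*}
  Define $u'$, $X'$ and $Y'$ in the same way. Integrating
  \eqref{eq:mass} in time and subtracting, we find
  \[
    \iint_S(u-u')\dif x\dif t=(X'-X)-(Y'-Y).
  \]

  Assume first that $W'=W$. Then $u'\le u$, and so $(g-u')_+\ge(g-u)_+$.
  Hence $Y'\ge Y$, and
  \[
    \norm{u-u'}=(X'-X)-(Y'-Y)\le(X'-X)+(Y'-Y).
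  \]
  If instead $V'=V$, then $u'\ge u$ and $X'\ge X$, so that
  \[
    \norm{u-u'}=(Y'-Y)-(X'-X)\le(Y'-Y)+(X'-X).
  \]
  In the general case we pass from $(V,W)$ to $(V',W')$ through
  $(V',W)$ and add the two estimates.
\end{proof}

Next we let the penalties become infinite on given sets.

\begin{lemma}\label{lem:sets}
  For measurable sets $P,Q\subset S$, the limits
  \[
    u[P,Q]=\lim_{\lambda\to\infty}u[\lambda\one_P,\lambda\one_Q]
    \quad\text{and}\quad
    A[P,Q]=\lim_{\lambda\to\infty}A[\lambda\one_P,\lambda\one_Q]
  \]
  exist, the first one in $L^1(S)$. They have the following
  properties.
  \begin{enumerate}
  \item If $P\subset P'$ and $Q\subset Q'$, then
    \[
      \norm{u[P',Q']-u[P,Q]}\le A[P',Q']-A[P,Q].
    \]
  \item We have $u[P,Q]\le g$ in $P$ and $u[P,Q]\ge g$ in $Q$.
  \item The function $u[P,Q]$ is an entropy supersolution in each open
    set disjoint from $P$, and an entropy subsolution in each open set
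    disjoint from $Q$, with initial value $u_0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:key} and Proposition~\ref{prop:penalized}, the
  numbers $A[\lambda\one_P,\lambda\one_Q]$ increase with $\lambda$ to a
  finite limit. By \eqref{eq:key}, the solutions then form a Cauchy
  family in $L^1(S)$. Property (1) is the limit of \eqref{eq:key}.
  With $u=u[\lambda\one_P,\lambda\one_Q]$, the bound on $A$ reads
  \[
    \iint_P(T-t)(u-g)_+\dif x\dif t+\iint_Q(T-t)(g-u)_+\dif x\dif t
    \le\frac c\lambda,
  \]
  which proves (2). The source in \eqref{eq:penalized} is nonnegative
  outside $P$ and nonpositive outside $Q$. This gives (3) for each
  $\lambda$, and hence in the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Consider the shrinking neighbourhoods
  \[
    U_m=\{z\in S:\dist(z,S\setminus D)<1/m\},\quad m=1,2,\dots,
  \]
  of the complement of $D$. Each $S\setminus U_m$ is a compact subset
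  of $D$, and each compact subset of $D$ is disjoint from
  $\overline U_m$ for large $m$. By Lemma~\ref{lem:sets}(1), the
  nonnegative numbers $A[U_m,U_m]$ decrease. Consequently
  \begin{equation}\label{eq:delta}
    \delta_m=A[U_m,U_m]-\lim_{n\to\infty}A[U_n,U_n]
  \end{equation}
  tends to zero. The functions $u_m=u[U_m,U_m]$ converge in $L^1(S)$
  to a function $u$, and
  \begin{equation}\label{eq:um}
    \norm{u_m-u}\le\delta_m.
  \end{equation}
  By Lemma~\ref{lem:sets}(3), $u$ is an entropy solution in $D$ with
  initial value $u_0$.

  To obtain a member of the upper class, we keep the second set fixed
  and shrink only the first. Since $A[U_n,U_m]$ decreases with $n$,
  the limit
  \[
    v_m=\lim_{n\to\infty}u[U_n,U_m]
  \]
  exists in $L^1(S)$. It is an entropy supersolution in all of $D$ by
  (3), and $v_m\ge g$ in $U_m$ by (2). Thus $v_m\in\UC_g$. For $n\ge
  m$, two applications of (1) give
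  \begin{align*}
    \norm{u[U_n,U_m]-u_m}&\le A[U_m,U_m]-A[U_n,U_m]\\
    &\le A[U_m,U_m]-A[U_n,U_n]\le\delta_m.
  \end{align*}
  Hence $\norm{v_m-u}\le2\delta_m$.

  In the same way $w_m=\lim_{n\to\infty}u[U_m,U_n]$ belongs to $\LC_g$
  and satisfies $\norm{w_m-u}\le2\delta_m$. By \eqref{eq:order},
  \[
    w_m\le\LP_g\le\UP_g\le v_m\quad\text{in }D.
  \]
  Letting $m\to\infty$, we conclude that $\LP_g=\UP_g=u$. The
  statement about exhaustions follows from Lemma~\ref{lem:exhaustion}.
\end{proof}

\section{Boundary values}\label{sec:boundary}

We now examine how $H_g$ depends on the data. A \emph{cutoff sequence}
is a sequence of Lipschitz functions $\chi_j:S\to[0,1]$ with compact
support in $D$, such that on each compact subset of $D$ we have
$\chi_j=1$ for all large $j$. The next theorem extends Kato's
inequality up to the boundary. A cutoff sequence takes the place of the
surface measure.

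\begin{theorem}\label{thm:stability}
  Let $u$ and $\tilde u$ be the Perron solutions with admissible
  boundary functions $g,\tilde g$ and initial values $u_0,\tilde u_0$,
  all bounded by $M$. Let $L$ be the Lipschitz constant of $f$ on
  $[-M,M]$, and write $|\chi|_*=|\chi_t|+L|\nabla\chi|$. Then
  \begin{equation}\label{eq:boundarykato}
  \begin{split}
    &\iint_D\big((u-\tilde u)_+\varphi_t
    +q(u,\tilde u)\cdot\nabla\varphi\big)\dif x\dif t
    +\int_{D_0}(u_0-\tilde u_0)_+\varphi(x,0)\dif x\\
    &\qquad+\liminf_{j\to\infty}\iint_D(g-\tilde g)_+\,\varphi\,
    |\chi_j|_*\dif x\dif t\ge0
  \end{split}
  \end{equation}
  for every cutoff sequence and every test function $\varphi$ in $S$.
  In particular, for almost every $\tau\in(0,T)$,
  \begin{equation}\label{eq:contraction}
  \begin{split}
    \int_{D_\tau}(u-\tilde u)_+(x,\tau)\dif x
    &\le\int_{D_0}(u_0-\tilde u_0)_+\dif x\\
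    &\quad+\liminf_{j\to\infty}\iint_D(g-\tilde g)_+|\chi_j|_*\dif x\dif t.
  \end{split}
  \end{equation}
\end{theorem}

\begin{proof}
  We may assume that the extensions of $g$ and $\tilde g$ are bounded
  by $M$. The idea is to adapt the penalty to the cutoff. Fix
  $\chi=\chi_j$ and $\varepsilon>0$, and put
  \[
    V=\frac{|\chi|_*}{\chi+\varepsilon}
    +\varepsilon^{-1/2}\one_{\{\chi=0\}}.
  \]
  Let $p$ and $\tilde p$ solve \eqref{eq:penalized} with $W=V$ for the
  two sets of data. Their sources are $V(g-p)$ and $V(\tilde g-\tilde
  p)$, so the function $h$ in Lemma~\ref{lem:kato} satisfies
  \[
    h\le V(g-\tilde g)_+-V(p-\tilde p)_+.
  \]
  We use the test function $(\chi+\varepsilon)\varphi$. The terms in
  which a derivative falls on $\chi$ are at most
  \[
    (p-\tilde p)_+\,\varphi\,|\chi|_*\le
    V(p-\tilde p)_+(\chi+\varepsilon)\varphi,
  \]
  and they are cancelled by the negative term in the bound for $h$.
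  Since $V(\chi+\varepsilon)\le|\chi|_*+\varepsilon^{1/2}$, we arrive
  at
  \begin{equation}\label{eq:approxkato}
  \begin{split}
    &\iint_S(\chi+\varepsilon)\big((p-\tilde p)_+\varphi_t
    +q(p,\tilde p)\cdot\nabla\varphi\big)\dif x\dif t\\
    &\quad+\int_{\R^N}(u_0-\tilde u_0)_+
    \big((\chi+\varepsilon)\varphi\big)(x,0)\dif x\\
    &\quad+\iint_S(g-\tilde g)_+\,\varphi\,
    \big(|\chi|_*+\varepsilon^{1/2}\big)\dif x\dif t\ge0.
  \end{split}
  \end{equation}

  It remains to see that $p$ is close to $u$. We use the notation of
  \eqref{eq:delta} and \eqref{eq:um}. Given $m$, let $j$ be so large
  that $\chi_j=1$ outside $U_m$. Then choose $n$ with $\chi_j=0$ in
  $U_n$. For all large $\lambda$ we have
  \[
    \varepsilon^{-1/2}\one_{U_n}\le V\le\lambda\one_{U_m}.
  \]
  Lemma~\ref{lem:key}, with $\lambda\to\infty$, gives
  \begin{align*}
    \norm{p-u_m}&\le A[U_m,U_m]-A[V,V]\\
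    &\le A[U_m,U_m]-
    A[\varepsilon^{-1/2}\one_{U_n},\varepsilon^{-1/2}\one_{U_n}].
  \end{align*}
  Therefore $\limsup_{\varepsilon\to0}\norm{p-u}\le2\delta_m$, and the
  corresponding estimate holds for $\tilde p$. The first integrand in
  \eqref{eq:approxkato} is Lipschitz in $p$ and $\tilde p$, uniformly
  in $j$ and $\varepsilon\le1$. We obtain \eqref{eq:boundarykato} by
  letting $\varepsilon\to0$, $j\to\infty$ and $m\to\infty$, in this
  order. For \eqref{eq:contraction}, let $\varphi$ depend only on $t$
  near $\overline D$ and approximate $\one_{[0,\tau]}$.
\end{proof}

For $g=\tilde g$, inequality \eqref{eq:contraction} is the $L^1$
contraction principle. As a second consequence, the solution is
determined by the values on $\Gamma$.

\begin{theorem}\label{thm:trace}
  Let $g$ and $\tilde g$ be admissible and continuous in $\overline
  D$. If $g=\tilde g$ on $\Gamma$, then $H_g=H_{\tilde g}$.
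\end{theorem}

\begin{proof}
  Let $d=\dist(\cdot,\Gamma)$. Mollifying $|g-\tilde g|+d$ with the
  help of a locally finite partition of unity in $D$, we get a locally
  Lipschitz function $\eta$ with integrable first derivatives, such
  that
  \[
    |g-\tilde g|+\tfrac12d\le\eta\le|g-\tilde g|+\tfrac32d.
  \]
  It is positive in $D$ and tends to zero at $\Gamma$. Hence
  $\chi_j=\min\{1,(j\eta-1)_+\}$, extended by zero, is a cutoff
  sequence. It satisfies
  \[
    \iint_D|g-\tilde g|\,|\chi_j|_*\dif x\dif t\le
    2\iint_{D\cap\{\eta<2/j\}}|\eta|_*\dif x\dif t\longrightarrow0.
  \]
  Now apply \eqref{eq:contraction} in both directions.
\end{proof}

Thus each Lipschitz function on $\Gamma$ and each bounded initial
value give one solution. The next result identifies it in the
classical setting.

\begin{theorem}\label{thm:otto}
  Let $D=\Omega\times[0,T]$, where $\Omega$ is a bounded Lipschitz
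  domain, and let $b$ be the lateral trace of an admissible function
  $g$. Then, with $M$ and $L$ as above, $u=H_g$ satisfies
  \begin{multline*}
    \iint_D\big((u-k)_+\varphi_t+q(u,k)\cdot\nabla\varphi\big)\dif x\dif t
    +\int_\Omega(u_0-k)_+\varphi(x,0)\dif x\\
    +L\int_0^T\!\int_{\partial\Omega}(b-k)_+\varphi
    \dif\mathcal H^{N-1}\dif t\ge0
  \end{multline*}
  for $|k|\le M$ and all test functions $\varphi$ in $S$, as well as
  the symmetric inequality for $(k-u)_+$.
\end{theorem}

\begin{proof}
  The constant $k$ is the Perron solution for the data $k$. Use
  \eqref{eq:boundarykato} for the pairs $(u,k)$ and $(k,u)$ with
  \[
    \chi_j(x)=\min\{1,(j\dist(x,\R^N\setminus\Omega)-1)_+\}.
  \]
  In a Lipschitz domain, the integral of a $W^{1,1}$ function against
  $|\nabla\chi_j|$ converges to the surface integral of its trace.
\end{proof}

These are the inequalities that define Otto's solution, in the form
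given in \cite{Vovelle}; see \cite{Rossi} for the equivalence. By
Gagliardo's theorem \cite{Gagliardo} and truncation, every bounded
measurable $b$ is the trace of an admissible function. So
Theorem~\ref{thm:main} covers all bounded data in Lipschitz cylinders.
For an arbitrary bounded open $\Omega$, it says that Otto's solutions
in smooth subdomains exhausting $\Omega$ converge to a limit that is
independent of the subdomains.

We turn to continuous data. For $g\in C(\overline D)$ define
\begin{align*}
  H^+_g&=\essinf\{H_\psi:\psi\text{ Lipschitz},\ \psi>g\text{ on }\Gamma\},\\
  H^-_g&=\esssup\{H_\psi:\psi\text{ Lipschitz},\ \psi<g\text{ on }\Gamma\}.
\end{align*}
These functions depend only on the restriction of $g$ to $\Gamma$.

\begin{theorem}\label{thm:continuous}
  Let $g\in C(\overline D)$.
  \begin{enumerate}
  \item If $H^-_g=H^+_g$, then $g$ is resolutive and $H_g=H^\pm_g$. In
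    this case any entropy solution with initial value $u_0$ that tends
    to $g$ at every point of $\Gamma$ equals $H_g$.
  \item We have $H^-_{g+c}=H^+_{g+c}$ for all but countably many
    $c\in\R$.
  \item If $\mathcal H^N(\Gamma)<\infty$, then $H^-_g=H^+_g$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  If $\psi>g$ on $\Gamma$, then $\psi\ge g$ outside a compact subset
  of $D$, and $\UP_g\le H_\psi$. A solution $u$ as in (1) belongs to
  $\LC_\psi$, so that $u\le H_\psi$ as well. Together with the
  symmetric inequalities, this gives
  \[
    H^-_g\le\LP_g\le\UP_g\le H^+_g\quad\text{and}\quad
    H^-_g\le u\le H^+_g.
  \]
  Statement (1) follows.

  If $c<c'$, there is a Lipschitz function with $g+c<\psi<g+c'$ on
  $\Gamma$. Hence $H^+_{g+c}\le H^-_{g+c'}$. The open intervals with
  endpoints $\iint_DH^-_{g+c}$ and $\iint_DH^+_{g+c}$ are therefore
  pairwise disjoint, and only countably many are nonempty. This proves
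  (2).

  For (3), cover $\Gamma$ by finitely many open balls $B(z_i,r_i)$
  centred on $\Gamma$, with $r_i\le1/j$ and $\sum_ir_i^N\le
  c(N)(\mathcal H^N(\Gamma)+1)$. The functions
  \[
    \chi_j(z)=\one_D(z)\min_i\min\{1,(|z-z_i|/r_i-1)_+\}
  \]
  form a cutoff sequence for which $\iint|\chi_j|_*\dif x\dif t$ is
  bounded. For $0<\varepsilon<1$, choose a Lipschitz function with
  $\psi<g<\psi+\varepsilon$ in $\overline D$. Then
  \eqref{eq:contraction} gives
  \[
    \iint_D(H^+_g-H^-_g)\dif x\dif t\le
    \iint_D(H_{\psi+\varepsilon}-H_\psi)\dif x\dif t\le C\varepsilon,
  \]
  with $C$ independent of $\varepsilon$.
\end{proof}

\begin{remark}
  The equality $H^-_g=H^+_g$ expresses stability under uniformly small
  changes of the boundary values. When $\mathcal H^N(\Gamma)=\infty$,
  we do not know whether it holds for every Lipschitz function.
  Theorems~\ref{thm:main} and \ref{thm:trace} do not depend on it.
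\end{remark}

\section{Counterexamples}

The exceptional constants in Theorem~\ref{thm:continuous}(2) do occur.

\begin{theorem}\label{thm:holder}
  Let $N=1$ and $0<\alpha<1$. There are a convex flux $f\in C^1(\R)$,
  a bounded open set $D$ and a function $g\in C^\alpha(\R^2)$ such
  that $\LP_g\ne\UP_g$ for $u_0=0$. If $\alpha<1/2$, one can take
  $f(u)=u^2/2$.
\end{theorem}

The construction uses the familiar fact that a standing shock between
two walls can rest in any position. It thus records the mass that
reaches it. We place many small copies of such a chamber inside a
large one, in such a way that their contributions add up to the same
relative displacement of the large shock. The procedure is repeated at
all scales. A sign chosen at an arbitrarily small scale is then
visible at the unit scale.

\begin{proof}
  \emph{The flux.} Let $0<\theta\le\sigma\le1/8$, with $1/\theta$ an
  integer. There is an odd, continuous, nondecreasing function $a$ on
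  $[-2,2]$ that is affine on $[0,1-2\theta]$ and on $[1+2\theta,2]$,
  and satisfies $a(2)=2$ and
  \begin{equation}\label{eq:selfsimilar}
    a(1+\theta k)=1+\sigma a(k)\quad\text{for }|k|\le2.
  \end{equation}
  Indeed, these conditions describe the fixed point of a contraction
  with ratio $\sigma$ in the uniform norm. Put $a(k)=k$ for $|k|>2$,
  and let $f'=a$, $f(0)=0$. Then $f$ is even and convex, and
  $f(k)=k^2/2$ when $\sigma=\theta$. Since $a(k)\ge3k/4$ on $[0,1]$,
  \begin{equation}\label{eq:convex}
    f(1)-f(k)\ge\tfrac38(1-k^2)\quad\text{for }|k|\le1.
  \end{equation}
  By \eqref{eq:selfsimilar}, if $u$ is an entropy solution with
  $|u|\le2$, then so is $1+\theta u\circ\Phi^{-1}$ for every map of
  the form
  \begin{equation}\label{eq:maps}
    \Phi(x,t)=\Big(x_0+\rho x+\frac\rho\sigma t,\ t_0+\frac\rho\sigma t\Big),
    \quad\rho>0.
  \end{equation}
  For a convex flux, the solution of the Cauchy problem is the space
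  derivative of the Hopf--Lax evolution of a primitive of the data,
  see \cite[Sections~3.3 and 3.4]{Evans}. This evolution preserves
  order and commutes with infima.

  \emph{The domain and the data.} Let
  \[
    I=20/\theta,\quad\ell=4I+4,\quad R=[-2,2]\times[-1,\ell+3].
  \]
  Let $\rho=1/(20J)$, where $J$ is the least positive integer for
  which $\rho(\ell+4)/\sigma\le1/32$. Then
  \begin{equation}\label{eq:parameters}
    IJ\rho\theta=1\quad\text{and}\quad\rho\ge c\,\sigma\theta
  \end{equation}
  with an absolute constant $c>0$. For $1\le i\le I$ and $1\le j\le
  J$, let $\Phi_{ij}$ be the map \eqref{eq:maps} with
  $x_0=-\frac78+5\rho j$ and $t_0=4i$. These maps are contractions. The
  parallelograms $\Phi_{ij}(R)$ are pairwise disjoint, and
  \[
    \Phi_{ij}(R)\subset\big[-\tfrac{15}{16},-\tfrac9{16}\big]\times
    \big[4i-\tfrac1{32},4i+\tfrac1{32}\big].
  \]

  Let $\gamma$ be the odd continuous function that equals $-4x$ on
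  $[0,\frac14]$, $-1$ on $[\frac14,1]$, $x-2$ on $[1,2]$, and zero for
  $x\ge2$. Choose a Lipschitz function $\psi$ supported in $R$, with
  $|\psi|\le1$, such that $\psi(x,t)=\gamma(x)$ for $0\le t\le\ell$ and
  \[
    \int_\R\psi(x,\ell+1)\dif x=\tfrac14,\qquad
    \int_\R\psi(x,\ell+2)\dif x=-\tfrac14.
  \]
  Define
  \[
    g=\sum_{n=0}^\infty g_n,\quad\text{where}\quad g_0=\psi
    \quad\text{and}\quad
    g_{n+1}=\theta\sum_{i,j}g_n\circ\Phi_{ij}^{-1}.
  \]
  Then $g=1+\theta g\circ\Phi_{ij}^{-1}$ in $\Phi_{ij}(R)$, and
  $g=\psi$ outside these sets. We have $|g_n|\le\theta^n$, and the
  Lipschitz constant of $g_n$ is at most $C\theta^n(2/\rho)^n$. Hence
  $g\in C^\alpha$ if $\theta(2/\rho)^\alpha<1$. By
  \eqref{eq:parameters}, this holds for small $\theta$ if we take
  $\sigma=1/8$. For $\alpha<1/2$ it also holds with $\sigma=\theta$.

  The walls and the bottom of the chamber form the compact set
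  \[
    K=\big([-2,2]\times[-1,\ell]\big)\setminus\big((-1,1)\times(0,\ell]\big).
  \]
  Let $\tau_0^+=\ell+1$, $\tau_0^-=\ell+2$, and $\tau_n^\pm=\ell$ for
  $n\ge1$. Put
  \[
    E_0^\pm=[-2,2]\times[-1,\tau_0^\pm],\qquad
    E^\pm_{n+1}=K\cup\bigcup_{i,j}\Phi_{ij}(E^\pm_n).
  \]
  Both sequences decrease to the same compact set $E$. We work in the
  strip $-2\le t\le\ell+4$ and take
  \[
    D=\big((-20,20)\times[-2,\ell+4]\big)\setminus E.
  \]

  \emph{The solutions.} Fix one of the two signs. We claim that for
  every $n$ there is an entropy solution $u_n=u_n^\pm$ in
  $\R^2\setminus E_n$, with $|u_n|\le2$, such that
  \begin{itemize}
  \item[(a)] $u_n$ tends to $g$ at every point of $\partial E_n$,
  \item[(b)] $u_n=0$ if $t<-1$ or $|x|>2+2(t-\tau_n)_+$, and
  \item[(c)] $\int_\R u_n(x,t)\dif x=\pm\frac14$ for $t>\tau_n$.
  \end{itemize}
  We shall use that a solution of the Cauchy problem attains its data
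  at their points of continuity, by the maximum principle and the
  finite speed of propagation. For $n=0$, take zero before the time
  $\tau_0$ and the solution with the data $\psi(\cdot,\tau_0)$
  afterwards.

  Suppose that $u_n$ has been found. We first construct $u_{n+1}$ in
  the chamber $(-1,1)\times(0,\ell)$, as the restriction of a function
  equal to $1$ for $x\le-\frac{15}{16}$ and to $-1$ for $x\ge\frac14$.
  At $t=0$ we start from $\gamma$, continued by these constants. The
  primitive of the solution is
  \[
    \min_{|k|\le1}\big(kx+\tfrac18k^2-tf(k)\big).
  \]
  For $|x|\ge\frac14$ the minimum is attained at $k=-\sign x$. By
  \eqref{eq:convex}, the same is true for all $x\ne0$ when
  $t\ge\frac13$. From that time on, the solution is the standing shock
  $-\sign x$.

  Assume that at the time $4i-1$ the solution is the standing shock
  $-\sign(x-\xi)$ with $\xi=\pm(i-1)/(8I)$. We continue it by
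  \[
    -\sign(x-\xi)+\theta\sum_{j=1}^Ju_n\circ\Phi_{ij}^{-1}
  \]
  outside the sets $\Phi_{ij}(E_n)$, until the time
  $t'=4i+\rho(\tau_n+\frac18)/\sigma$. By (b), the terms of the sum
  have disjoint supports up to this time, and these lie in
  $-\frac{15}{16}\le x\le-\frac9{16}$. The formula therefore gives an
  entropy solution, and by (a) it tends to $g$ on the boundaries of
  the sets $\Phi_{ij}(E_n)$.

  At the time $t'$ the shock is accompanied by a perturbation of size
  at most $2\theta$. By (c) and \eqref{eq:parameters}, its integral is
  \[
    \mu=\pm\frac{J\rho\theta}4=\pm\frac1{4I}.
  \]
  Let $e$ be the primitive of the perturbation that vanishes for
  $x\le-\frac{15}{16}$. Then $|e|\le\frac1{10}$, and a primitive of
  the whole state is
  \[
    \min\{x-\xi+e(x),\ \xi-x+\mu\}.
  \]
  We solve the Cauchy problem with these data. At the time $t'+s$ the
  primitive is
  \[
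    \min\{x-\xi+e(x,s),\ \xi-x+\mu\}-sf(1),
  \]
  where $|e(x,s)|\le\frac1{10}$. The characteristic speeds of the
  first branch are at least $1-2\sigma\ge\frac34$, so $e(x,s)=0$ for
  $x\le-\frac{15}{16}+\frac34s$. The first branch gives the minimum
  for $x\le-\frac14$, and the second does so for $x\ge\frac14$. Thus
  the values $1$ and $-1$ near the walls are kept. For $s\ge2$ we have
  $e(x,s)=0$ when $x\le\frac14$, and the solution is the standing shock
  at $\xi+\mu/2=\pm i/(8I)$. Since $t'+2<4(i+1)-1$, we can proceed to
  the next row.

  After the last row the shock stands at $\pm\frac18$, and the
  integral of the solution over $(-1,1)$ is $\pm\frac14$. For $t<\ell$
  we set $u_{n+1}=0$ outside $[-2,2]\times[-1,\ell]$. For $t>\ell$ we
  solve the Cauchy problem whose data are the final shock for $|x|<1$
  and $\gamma$ for $|x|\ge1$. These data are continuous except at the
  shock, which completes the proof of (a). Property (b) holds since
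  all speeds are at most $2$, and (c) holds since $\gamma$ is odd. The
  claim is proved.

  \emph{Conclusion.} The sets $D\setminus E_n^\pm$ form two
  exhaustions of $D$, and their boundaries have finite length. By
  Theorem~\ref{thm:continuous}, $u_n^\pm$ is the Perron solution in
  $D\setminus E_n^\pm$. Lemma~\ref{lem:exhaustion}, Fatou's lemma and
  (c) now give
  \[
    \int_{-20}^{20}\LP_g(x,t)\dif x\le-\tfrac14
    \quad\text{and}\quad
    \int_{-20}^{20}\UP_g(x,t)\dif x\ge\tfrac14
  \]
  for almost every $t\in(\ell+2,\ell+4)$.
\end{proof}

In the last example the boundary function is zero, so
Theorem~\ref{thm:main} applies. Nevertheless the method of \cite{BLN}
selects no solution.

\begin{theorem}\label{thm:viscosity}
  There is a bounded open set $\Omega\subset\R^2$ such that the
  solutions $u^\varepsilon\in L^2(0,6;H^1_0(\Omega))$ of
  \[
    \frac{\partial u^\varepsilon}{\partial t}
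    +\frac{\partial u^\varepsilon}{\partial x_2}
    =\varepsilon\Delta u^\varepsilon,\qquad u^\varepsilon(x,0)=1,
  \]
  have no limit as $\varepsilon\to0$, even in the sense of
  distributions.
\end{theorem}

\begin{proof}
  We take $\Omega=(-10,10)^2\setminus E$ with a compact set
  $E\subset[0,1]^2$. The value $u^\varepsilon(x,t)$ is the probability
  that the path
  \[
    X_s=x-se_2+\sqrt{2\varepsilon}\,B_s,\quad0\le s\le t,
  \]
  stays in $\Omega$, where $B$ is a planar Brownian motion. Let
  $(x,t)$ be uniformly distributed in $G=(0,1)\times(2,3)\times(5,6)$,
  and let $P(F,\varepsilon)$ be the probability that the path misses a
  compact set $F$. The probability of leaving the large square tends
  to zero with $\varepsilon$. It is thus enough to find $E$ such that
  $P(E,\varepsilon)$ has no limit.

  We construct decreasing sets $E_n$, starting from $E_1=[0,1]^2$.
  Each is a finite union of congruent closed rectangles whose
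  projections to the $x_1$-axis tile $[0,1]$. Given $E_n$, divide each
  rectangle into an even number of vertical strips of a small width
  $b$. From the strips we keep, alternately, the top part and the
  bottom part of height $b^8$. This is $E_{n+1}$. We make two
  observations about the limit $b\to0$, with $E_n$ fixed.

  First, $P(E_{n+1},b^{3/2})\to1/4$. Let $\varepsilon=b^{3/2}$. With
  probability tending to one, the path stays over the projection of a
  single rectangle of $E_n$ and crosses its two thin layers. Let $T_1$
  and $T_2$ be the times at which it first reaches their levels. Given
  the starting point, $T_1$ and $T_2-T_1$ converge in probability to
  positive constants. Given also the vertical motion, the horizontal
  increments over $[0,T_1]$ and $[T_1,T_2]$ are independent Gaussian
  variables. Their standard deviations are of order $b^{3/4}$, which
  is much larger than $b$. Hence the two horizontal positions, taken
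  modulo $2b$, are asymptotically independent and uniform. Since
  $b^8\le\varepsilon$, scaling shows that the time between the first
  and the last visit to a layer is $O(\varepsilon)$ in probability. The
  horizontal displacement during that time is $O(\varepsilon)=o(b)$.
  In the limit, the path therefore passes through a gap in each layer
  independently with probability $1/2$.

  Second, $P(F,b^4)\to0$ uniformly over all compact sets $F\subset
  E_{n+1}$ whose projection is $[0,1]$. Now the total horizontal
  displacement is $O(b^2)$. With probability tending to one, the path
  reaches the top side of a rectangle of $E_{n+1}$ at a point $y$
  whose distance from the corners exceeds $b^5$. For $4b^8\le r\le
  b^5$, the part of $F$ in the annulus $r/2\le|x-y|\le r$ has a
  projection of length at least $r/2$. Its logarithmic capacity is
  then at least $r/8$, see \cite[Section~5.3]{Ransford}. A Brownian
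  motion started on the circle $|x-y|=r/4$ hits such a set before
  leaving $B(y,4r)$ with probability at least an absolute constant
  $c>0$. By the strong Markov property, a Brownian motion started at
  $y$ leaves $B(y,b^5)$ without meeting $F$ with probability at most
  $(1-c)^{c'\log(1/b)}$. After rescaling this disc to unit size, the
  drift of $X$ is of order $b^5/b^4=b$. By Girsanov's theorem it
  changes the probability by $o(1)$, uniformly in $F$.

  We choose $b=b_n\le1/n$ so small that both limits are attained
  within $1/n$, and put $E=\bigcap_nE_n$. This set projects onto
  $[0,1]$ and lies in every $E_{n+1}$. Consequently
  \[
    P(E,b_n^{3/2})\ge\frac14-\frac1n\quad\text{and}\quad
    P(E,b_n^4)\le\frac1n,
  \]
  and the averages of $u^\varepsilon$ over $G$ do not converge.
\end{proof}

\end{document}
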